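\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\def\bfk{\mathbf{k}}
\def\bfF{\mathbf{F}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\bbP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cU{\mathcal{U}}
\def\Id{{\mathsf{Id}}}

\numberwithin{equation}{section}

\begin{document}

\title[Degrees and linear equations]
{On degrees of birational iterates and linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantat and Xie showed that, in characteristic $0$, the degrees of the iterates of a
birational map either stay bounded or tend to infinity. For transformations of the
projective space over any field, they also gave an explicit lower bound on the growth.
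We give short proofs of both theorems, by linear algebra in the field of rational functions.
\end{abstract}

\maketitle

\section{Degrees of iterates}\label{par:intro}

Throughout, $X$ is an integral projective variety of dimension $k\geq 1$ over a
field~$\bfk$, $H$ is an ample divisor, and $f$ is a birational transformation of $X$.
If $\pi_1$ and $\pi_2$ are the two projections from the graph of $f$ to $X$, the
{\bf degree} of $f$ is
\begin{equation}
\deg(f)=(\pi_2^*H)\cdot(\pi_1^*H)^{k-1}=(f^*H)\cdot H^{k-1}.
\end{equation}
This number is unchanged by normalization and by extension of the base field, and it is
multiplied by $a^k$ when $H$ is replaced by $aH$. On $\bbP^k$, we take for $H$ a hyperplane.

In~\cite{CX}, Cantat and Xie found two general constraints on the sequence $(\deg(f^n))$.
We reprove both, and keep the letters that they carry in~\cite{CX}.
\begin{itemize}
\item In characteristic $0$, one bounded infinite subsequence forces the whole sequence
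to be bounded (Theorem~B in \S~\ref{par:B}).
\item On $\bbP^k$, in any characteristic, an unbounded sequence exceeds a given integer
$D$ within an explicit number of steps, which depends only on $k$, $D$ and $\deg(f)$
(Theorem~C in \S~\ref{par:C}).
\end{itemize}
Both proofs start from one remark: a bound on $\deg(f^n)$ amounts to the existence of a
non-zero solution to a linear system, whose unknowns lie in a fixed vector space of
finite dimension (\S~\ref{par:linear}). Sections~\ref{par:B} and~\ref{par:C} are
independent of each other, and no result of~\cite{CX} is used.

For automorphisms of the affine space, Urech had earlier obtained stronger statements,
also by linear algebra (see~\cite{Urech}, and Theorem~A of~\cite{CX}). Lonjou and Urech
proved a linear lower bound for the Cremona transformations which are not
pseudo-regularizable~\cite{LU}. For upper bounds, see the recent work of Hu~\cite{Hu}.

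\section{Degrees and linear equations}\label{par:linear}

In this section $\bfk$ is infinite, $X\subset\bbP^M$ is normal and lies in no hyperplane,
$[z_0:\cdots:z_M]$ are homogeneous coordinates, and $H$ is the divisor of $z_0$ on~$X$.
Set $K=\bfk(X)$ and $x_i=z_i/z_0\in K$. Let $L\subset K$ be the span of
$x_0=1,x_1,\ldots,x_M$, and consider the finite dimensional spaces
\begin{equation}
W_D=\{P\in K^\times \;\vert\; (P)+DH\geq 0\}\cup\{0\}.
\end{equation}
We say that a birational transformation $g$ {\bf has formulas of degree $D$} if
$Q\,g^*(L)\subset W_D$ for some $Q\in K^\times$. Equivalently, the $\bfk$-linear system
\begin{equation}\label{eq:system}
P_i-P_0\, g^*(x_i)=0\qquad (1\leq i\leq M)
\end{equation}
has a non-zero solution $(P_0,\ldots,P_M)$ in $W_D^{M+1}$.

\begin{lem}\label{lem:formulas}
Let $g$ and $h$ be birational transformations of $X$.
\begin{enumerate}
\item If $\deg(g)\leq D$, then $g$ has formulas of degree $D$.
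\item If $g$ has formulas of degree $D$, then $\deg(g)\leq D\,(H^k)$.
\item $\deg(h\circ g)\leq C(h)\deg(g)$, where $C(h)$ does not depend on $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X$ is normal, $g$ is a morphism outside a set of codimension $\geq 2$. So the
sections $g^*z_i$ define effective Weil divisors $Z_i$ with no common component. We have
$(g^*x_i)=Z_i-Z_0$, and $\deg(g)$ is the degree of $Z_0$ in $\bbP^M$. Hence
\begin{equation}\label{eq:divisor}
Q\,g^*(L)\subset W_D \iff (Q)+DH\geq Z_0 .
\end{equation}
Intersecting with $H^{k-1}$, we get~(2).

For~(1), choose a finite linear projection $\pi\colon X\to\bbP^k$. If $Y$ is a component
of~$Z_0$, the equation of the hypersurface $\pi(Y)$ pulls back to a form of degree at
most $\deg(Y)$ that vanishes on $Y$ but not on $X$. Multiply these forms, with the
multiplicities given by $Z_0$, and evaluate the product at $(1,x_1,\ldots,x_M)$. The
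resulting function $Q$ satisfies~\eqref{eq:divisor}.

For~(3), write $h^*x_i=A_i/A_0$, where the $A_i$ are polynomials of degree $\leq e$ in
$x_1,\ldots,x_M$. If $Q\,g^*(L)\subset W_D$, then $Q^eg^*(A_i)\in W_{eD}$ for all $i$, so
that $h\circ g$ has formulas of degree $eD$. By (1) and (2), we can take $C(h)=e\,(H^k)$.
\end{proof}

\section{Bounded subsequences}\label{par:B}

\begin{thmB}[Cantat and Xie]
Let $f$ be a birational transformation of a projective variety $X$ over a field $\bfk$ of
characteristic $0$. Then the sequence $(\deg(f^n))_{n\geq 0}$ is bounded or tends to $+\infty$.
\end{thmB}

The proof in~\cite{CX} finds a periodic point modulo $p$ with Hrushovski's theorem on the
Frobenius automorphism, builds an analytic flow on a polydisk above that point, and uses
the Hilbert scheme of $X\times X$ to identify the flow with a family of algebraic graphs.
We keep its guiding idea, the $p$-adic method of Skolem, Mahler and Lech, which Bell
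applied to orbits of automorphisms~\cite{Bell} (see also~\cite{BL} for automorphisms of
algebras). But we apply it to the linear operator $f^*$ on~$K$. The point is that
{\sl the hypothesis itself forces $f$ to have finite order modulo $p$}, so that no
periodic point has to be found. The minors of the system~\eqref{eq:system} then take the
place of the Hilbert scheme.

Besides the usual spreading out of a variety, we need two classical facts. Denote by
$\Z_p\langle t\rangle$ the ring of power series over $\Z_p$ whose coefficients tend
to~$0$; it is the $p$-adic completion of $\Z_p[t]$.
\begin{itemize}
\item (Lech, Cassels) A finitely generated domain of characteristic $0$ embeds in $\Z_p$
for infinitely many primes $p$ (see \cite[Chapter~5]{Cassels}).
\item (Strassman) A non-zero element of $\Z_p\langle t\rangle$ has finitely many zeros
in $\Z_p$ (see \cite[Chapter~4]{Cassels}).
\end{itemize}

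\subsection{An invariant valuation ring}
Assume that $(\deg(f^n))$ has a bounded infinite subsequence. We must show that it is
bounded. After normalizing $X$ and multiplying $H$, we are in the setting of
\S~\ref{par:linear}. We may also suppose that $X$ is geometrically
integral.\footnote{Otherwise, replace $\bfk$ by its algebraic closure $\bfk'$ in $K$,
which is a finite extension, and $f$ by an iterate that acts trivially on $\bfk'$. The
change of field divides all degrees by $[\bfk':\bfk]$. By Lemma~\ref{lem:formulas}(3),
passing to an iterate affects neither the hypothesis nor the conclusion.}
Fix $D$ such that
\begin{equation}
I=\{n\geq 0\;\vert\;\deg(f^n)\leq D\}
\end{equation}
is infinite.

Over some finitely generated subring $R\subset\bfk$, the variety $X$ has a model
$\cX\subset\bbP^M_R$ and $f$ comes from an $R$-isomorphism $\cU\to\cU'$ between open
subsets of $\cX\cap\{z_0\neq 0\}$. After inverting a non-zero element of $R$, the scheme
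$\cX$ is flat over $R$, and all its fibers are geometrically integral and meet $\cU$
(see \cite[\S~8, 6.9.1 and 9.7.7]{EGA}). Embed $R$ in $\Z_p$ with $p\geq 3$, and extend
the scalars. This preserves the degrees of the iterates and the normality of the generic
fiber. So, from now on, $R=\Z_p$ and $\bfk=\Q_p$.

Let $\cO\subset K$ be the local ring of $\cX$ at the generic point $\xi$ of the special
fiber. Since this fiber is integral, the maximal ideal of $\cO$ is $p\cO$. Thus $\cO$ is a
discrete valuation ring with uniformizer $p$ and fraction field $K$. It contains the
$x_i$, and their residues generate the field $\kappa=\cO/p\cO$. The isomorphism
$\cU\to\cU'$ fixes $\xi$. Hence $\sigma=f^*$ satisfies $\sigma(\cO)=\cO$, and induces an
automorphism $\bar\sigma$ of $\kappa$.

\subsection{Finite order modulo $p$}
Over a finite field, there are only finitely many formulas of a given degree (this count
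is also used in~\cite{Urech}). Here, it has the following consequence.

\begin{lem}\label{lem:finite-order}
There are an integer $r\geq 1$ and a $\Z_p$-linear map $\Delta\colon\cO\to\cO$ such that
$\sigma^r=\Id+p\Delta$ on $\cO$.
\end{lem}

\begin{proof}
The image $\overline W$ of $W_D\cap\cO$ in $\kappa$ is finite, because elements of $\cO$
whose residues are linearly independent over $\bfF_p$ are linearly independent over~$\Q_p$.
For $n\in I$, Lemma~\ref{lem:formulas}(1) gives $\sigma^n(x_i)=P_i/P_0$ with
$P_0,\ldots,P_M\in W_D$. Multiply the $P_i$ by a common power of $p$ so that $P_0$ is a
unit of $\cO$. Then every $P_i=P_0\,\sigma^n(x_i)$ is in $\cO$, and $\bar\sigma^n$ is
determined by the residues of the $P_i$, which lie in~$\overline W$. As $I$ is infinite,
$\bar\sigma^a=\bar\sigma^b$ for some $a<b$. Take $r=b-a$ and $\Delta=(\sigma^r-\Id)/p$.
\end{proof}

Next, we expand $(\Id+p\Delta)^t$ by the binomial formula, as Poonen does
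in~\cite{Poonen}. If $\lambda\colon\cO\to\Z_p$ is $\Z_p$-linear and $w,y\in\cO$, then
\begin{equation}\label{eq:binomial}
\lambda\bigl(w\,\sigma^{rt}(y)\bigr)=
\sum_{j\geq 0}\lambda\bigl(w\,\Delta^j(y)\bigr)\,\frac{p^j}{j!}\;t(t-1)\cdots(t-j+1)
\end{equation}
for all integers $t\geq 0$. The valuation of $p^j/j!$ is at least $j-j/(p-1)\geq j/2$.
Thus, {\sl the right-hand side is an element of $\Z_p\langle t\rangle$}.

\subsection{Proof of Theorem~B}
Lift to $\cO$ a basis of $\kappa$ over $\bfF_p$. Since $\cO$ has no $p$-torsion, the
lifts form a basis of $\cO/p^j\cO$ over $\Z/p^j\Z$ for every $j\geq 1$. As $j$ goes to
$+\infty$, the coordinates in this basis define $\Z_p$-linear forms
$\lambda_\alpha\colon\cO\to\Z_p$, with common kernel $\bigcap_j p^j\cO=\{0\}$. Extend them
linearly to $K=\cO[1/p]$.

Choose $c\geq 0$ such that $c+rt\in I$ for infinitely many integers $t\geq 0$. For
$g=f^{c+rt}$, the system~\eqref{eq:system} is equivalent to
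\begin{equation}
\lambda_\alpha(P_i)-\lambda_\alpha\bigl(P_0\,\sigma^{rt}(\sigma^c x_i)\bigr)=0
\qquad(\forall\, \alpha,\ \forall\, 1\leq i\leq M).
\end{equation}
Write the unknowns $P_i$ in a basis of $W_D$ contained in $\cO$. The matrix of the system
has finitely many columns and, by~\eqref{eq:binomial}, its entries are elements of
$\Z_p\langle t\rangle$ evaluated at $t$. So are its maximal minors, and $f^{c+rt}$ has
formulas of degree $D$ if and only if all these minors vanish at $t$.

By Lemma~\ref{lem:formulas}(1), this happens for infinitely many $t$. By Strassman's
theorem, each minor vanishes identically. Hence $f^{c+rt}$ has formulas of degree~$D$
for every $t\geq 0$, and assertions (2) and (3) of Lemma~\ref{lem:formulas} give
\begin{equation}
\deg(f^{j+c+rt})\leq C(f^j)\,D\,(H^k)\qquad (0\leq j<r,\ t\geq 0).
\end{equation}
The sequence $(\deg(f^n))$ is therefore bounded. \qed

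\section{Explicit lower bounds}\label{par:C}

In this section $X=\bbP^k_\bfk$, and the characteristic of $\bfk$ is arbitrary.

\subsection{Two sequences of integers}\label{par:sequences}
Given positive integers $k$, $d$ and $D$, set
\begin{equation}
m=(d-1)(k+1),\quad q=(dD+1)^m,\quad s=Dq,\quad N=\binom{k+D}{k}.
\end{equation}
Our bound is expressed with the increasing sequence
\begin{equation}
t_0=0,\qquad t_{i+1}=t_i+s^{t_i}.
\end{equation}
The bound of~\cite{CX} uses $F_1=q(D+1)^2$ and $F_{i+1}=\Phi^{F_i}(F_i)$, where $\Phi^j$
is the $j$-th iterate of $\Phi(c)=qc^2$. Namely, $\chi_{d,k}(n)$ is the largest $D$ for which
\begin{equation}
1+F_1+\cdots+F_{N-2}<n,
\end{equation}
and is $0$ if no $D\geq 1$ has this property. To compare the two, note that
\begin{equation}\label{eq:comparison}
t_i\leq F_i\qquad(\forall i\geq 1).
\end{equation}
Indeed, $t_1=1$, and since $F_i\geq\max(s,2)$ we get
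$t_{i+1}\leq F_i+F_i^{F_i}\leq F_i^{2^{F_i}}\leq F_{i+1}$ by induction.

\subsection{Statement of the bound}

\begin{thmC}
Let $f$ be a birational transformation of $\bbP^k_\bfk$ of degree $d$.
\begin{enumerate}
\item If $\deg(f^j)\leq D$ for $0\leq j\leq t_{N-k}$, then $\deg(f^j)\leq D$ for all $j\geq 0$.
\item {\rm (Cantat and Xie)} If the degrees of the iterates of $f$ are unbounded, then
$\max_{0\leq j\leq n}\deg(f^j)>\chi_{d,k}(n)$ for every $n\geq 0$.
\end{enumerate}
\end{thmC}

The second assertion follows from the first. Indeed, unbounded degrees require $k\geq 2$.
If $D=\chi_{d,k}(n)$ is positive, then $t_{N-k}\leq t_{N-2}\leq F_{N-2}<n$
by~\eqref{eq:comparison}, so $\deg(f^j)>D$ for some $j\leq n$.

We borrow from~\cite{CX} the observation that at most $q$ common factors can appear when
formulas of degree $\leq D$ are composed with $f$. There, it serves to count the
components in a decreasing chain of piecewise linear sets of divisors. Here, we regard the
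successive factors as the letters of a word, and we obtain an invariant vector space from
a repeated subword. This is in the spirit of the iteration lemmas of Jacob and Reutenauer
for products of matrices (see~\cite{Reutenauer}).

We may assume that $\bfk$ is algebraically closed. We use the notation of
\S~\ref{par:linear}, with $M=k$ and $\sigma=f^*$. Then $W=W_D$ is the space of polynomials
of degree $\leq D$ in $x_1,\ldots,x_k$; we have $\dim W=N$, $\dim L=k+1$ and $(H^k)=1$.
Set $n=t_{N-k}$, and suppose that $d_j=\deg(f^j)$ is at most $D$ for $0\leq j\leq n$.

\subsection{Common factors}

\begin{lem}\label{lem:letters}
There are $Q_0,\ldots,Q_n\in K^\times$ such that the spaces $V_j=Q_j\,\sigma^j(L)$ are
contained in $W$, and the functions $u_j=Q_{j+1}/\sigma(Q_j)$, for $0\leq j<n$, form a
set of at most $s$ elements.
\end{lem}

\begin{proof}
On the domain of $f$, the determinant of the differential of $f$ is a section of
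$\omega\otimes f^*\omega^{-1}=\cO_{\bbP^k}(m)$, where $\omega$ is the canonical bundle.
It is not zero, because $f$ is birational, and it vanishes on every hypersurface
contracted by $f$. So $f$ contracts at most $m$ irreducible hypersurfaces. Fix an
irreducible equation $E_i$ for each of them.

Let $\hat f_j$ be a $(k+1)$-tuple of forms of degree $d_j$, without common factor, that
defines $f^j$; take $\hat f_0=(z_0,\ldots,z_k)$. For $j<n$, we have
\begin{equation}\label{eq:factor}
\hat f_j\circ\hat f_1=G_j\,\hat f_{j+1}
\end{equation}
for some form $G_j$ of degree $\leq dD$, with $G_0=1$. Each component of $\{G_j=0\}$ is
contracted by $f$, since it is mapped into the set $\{\hat f_j=0\}$, of codimension
$\geq 2$. Rescaling $\hat f_2,\hat f_3,\ldots$ in turn, we may thus assume that each
$G_j$ is a monomial in the $E_i$. Its exponents are at most $dD$, which leaves at most
$q$ possibilities.

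Set $x=(1,x_1,\ldots,x_k)$ and let $Q_j$ be the first entry of $\hat f_j(x)$. Then
$\hat f_j(x)=Q_j\,\sigma^j(x)$, so that $V_j\subset W$. Evaluating~\eqref{eq:factor} at
$x$, we get $Q_1^{d_j}\sigma(Q_j)=G_j(x)\,Q_{j+1}$. Thus $u_j$ is determined by the pair
$(d_j,G_j)$, and there are at most $Dq=s$ such pairs.
\end{proof}

\subsection{Proof of Theorem~C}
For $0\leq a\leq b\leq n$, define a $\bfk$-linear bijection of $K$ by
\begin{equation}
T_{a,b}(P)=Q_b\,\sigma^{b-a}(P/Q_a).
\end{equation}
It maps $V_a$ onto $V_b$, and it is the composition of the maps $T_{j,j+1}=u_j\sigma$ for
$a\leq j<b$. When $a+t\leq n$, set
\begin{equation}
U(a,t)=\{P\in K\;\vert\; T_{a,a+i}(P)\in W \text{ for } 0\leq i\leq t\}.
\end{equation}
This space lies between $V_a$ and $W$, and it depends only on the word
$(u_a,\ldots,u_{a+t-1})$.

The function $\delta(t)=\max_a\dim U(a,t)$ is non-increasing on $\{0,\ldots,n\}$, with
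values in $\{k+1,\ldots,N\}$. So two consecutive terms of
$\delta(t_0),\ldots,\delta(t_{N-k})$ coincide. This gives integers $t$ and $c$, with
$c+t+s^t\leq n$, such that the space $U'=U(c,t+s^t)$ has dimension $\delta(t)$. For
$c\leq a\leq c+s^t$, the definition shows that $T_{c,a}(U')\subset U(a,t)$, and comparing
dimensions we obtain
\begin{equation}\label{eq:equality}
T_{c,a}(U')=U(a,t).
\end{equation}

There are $s^t+1$ such indices, and at most $s^t$ words of length $t$. Hence the same word
starts at two of these indices, $a<b$, and the spaces $U(a,t)$ and $U(b,t)$ are equal.
Call this space $U$. From~\eqref{eq:equality} we deduce
\begin{equation}
T_{a,b}(U)=U,\qquad T_{a,j}(U)=T_{c,j}(U')\subset W\quad(a\leq j<b).
\end{equation}
Since $V_a\subset U$, the space $T_{a,j}\circ(T_{a,b})^\ell(V_a)$ is contained in $W$
for all $\ell\geq 0$ and $a\leq j<b$. But it is equal to $Q\,\sigma^{j+\ell(b-a)}(L)$ for
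some $Q\in K^\times$. By Lemma~\ref{lem:formulas}(2), $\deg(f^i)\leq D$ for all $i\geq a$.
For $i<a$, this holds by assumption. \qed

\begin{rem}
A finer count of words replaces $t_{N-k}$ by $(s+1)^{N^N}$ in the first assertion of
Theorem~C. Consider the letters $u_j$ up to scalar factors, which do not affect the
spaces $U(a,t)$. Call $i$ a {\sl drop} of the word starting at $a$ if
$U(a,i+1)\neq U(a,i)$. A word has at most $N-1$ drops.

Suppose that the words starting at $a$ and $b$ share their first $i$ letters, and that
$i$ is a drop for neither. Then $V_b\subset U(b,i)=U(a,i+1)$, whence
$(u_{a+i}/u_{b+i})V_{b+i+1}\subset W$. By construction, the elements of $V_{b+i+1}$ have
no common factor. So $u_{a+i}/u_{b+i}$ is a polynomial and, by symmetry, a constant.
Thus, a word is determined by its drops and the letters at these positions, and at most
$(st+1)^{N-1}$ words of length $t$ occur.

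The proof therefore works with the recursion $t_{i+1}=t_i+(st_i+1)^{N-1}$. The numbers
$y_i=st_i+1$ then satisfy $y_1=s+1$ and $y_{i+1}\leq y_i^N$ for $i\geq 1$, which gives
the announced bound. For fixed $d$ and $k$, its double logarithm is $O(D^k\log D)$.
Consequently, {\sl if $(\deg(f^n))$ is unbounded, then
\[
\max_{0\leq j\leq n}\deg(f^j)\geq(\log\log n)^{1/(k+1)}
\]
as soon as $n$ exceeds a constant that depends only on $d$ and $k$.}
\end{rem}

\end{document}
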